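# Mixed moments of quadratic twists

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Removing the generalized Riemann hypothesis from a theorem of Soundararajan and Young [12], X. Li [7] proved that
$$
\frac1X\sideset{}{^*}\sum_d L(\tfrac12,f\otimes\chi_{8d})^2\,W\Big(\frac dX\Big)\sim C_f\log X. \tag{1.1}
$$
In this formula $f$ is a Hecke cusp form for $SL_2(\mathbb Z)$ of weight divisible by $4$, the star restricts to positive odd squarefree integers, and $W\ge0$ is smooth, supported in $[1,2]$, with $\int W=1$. We keep $f$ and $W$ fixed, and implied constants may depend on them. Put
$$
\langle F\rangle=\frac1X\sideset{}{^*}\sum_d F(d)W\Big(\frac dX\Big),\qquad L_g=L(\tfrac12,g\otimes\chi_{8d}),\qquad L_0=L(\tfrac12,\chi_{8d}).
$$

For a second such form $g\ne f$ one expects that, as $X\to\infty$,
$$
\langle L_fL_g\rangle\to c(f,g):=\frac{16}{\pi^2}A_{f,g}\,L(1,\mathrm{sym}^2f)\,L(1,\mathrm{sym}^2g)\,L(1,f\times g), \tag{1.2}
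$$
where $A_{f,g}\asymp1$ is the Euler product in Lemma 3. Unlike (1.1), this main term has no logarithm to spare, and (1.2) is open. The preprint [13] reduces the error in (1.1) to $O(1)$ and bounds $\langle L_fL_g\rangle$ from above. Its lower bounds, for elliptic curves, are stated under conjectures of Goldfeld and Sarnak. Asymptotic formulas are known when one or both factors are replaced by derivatives (see [5]), for $\langle L_0^4\rangle$ (Shen and Stucky [9]), and for the degree three moment $\langle L_fL_0\rangle$ (see [2]).

We prove that the prediction (1.2) is accurate for almost all $g$. We also obtain an asymptotic formula in the Eisenstein case, where $L_g$ is replaced by $L_0^2$. Let $\mathcal H(K)$ be the set of Hecke cusp forms of level one and weight $k\le K$ with $4\mid k$. We always take $K$ at least the weight of $f$, so that $|\mathcal H(K)|\asymp K^2$. The letter $C$ denotes an absolute constant which may change from line to line.

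**Theorem 1.** *There is an absolute constant $\delta>0$ such that, for $K\le X^{\delta}$,*
$$
\sum_{g\in\mathcal H(K),\ g\ne f}\big|\langle L_fL_g\rangle-c(f,g)\big|^2\ll K(\log K)^{20}.
$$

The right side does not depend on $X$, and $c(f,g)\gg(\log K)^{-C}$ by (2.2) below. So if $K$ tends to infinity with $X$, however slowly, then $\langle L_fL_g\rangle\sim c(f,g)$ for all but $o(K^2)$ forms $g$. Fixing $K$ and letting $X\to\infty$ instead gives a statement about fixed pairs.

**Corollary.** *For all but $O(K(\log K)^C)$ forms $g\in\mathcal H(K)$ we have $\limsup_{X\to\infty}\langle L_fL_g\rangle\ge\frac12c(f,g)$. For these $g$ there are infinitely many $d$ with $L(\frac12,f\otimes\chi_{8d})L(\frac12,g\otimes\chi_{8d})\neq0$.*

**Theorem 2.** *For large $X$,*
$$
\langle L_fL_0^2\rangle=c(f)(\log X)^3+O\big((\log X)^2(\log\log X)^9\big),
$$
*where $c(f)=\frac{1}{3\pi^2}A_f\,L(1,\mathrm{sym}^2f)L(1,f)^2>0$ and $A_f$ is the Euler product in Lemma 3.*

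We remove a short stretch at the end of the approximate functional equation, evaluate the rest, and bound the removed part by Cauchy's inequality. This device is due to Soundararajan [11], and is also used in [12] and [7]. For Theorem 1 we bound the removed part for all $g$ at once. For Theorem 2 we first integrate by parts, which lowers its mean square by several logarithms. Both bounds rest on the quadratic large sieve with an absolute constant, proved in the recent preprint [14].

Let
$$
\gamma_k(s)=\Big(\frac4\pi\Big)^s\frac{\Gamma(\frac k2+s)}{\Gamma(\frac k2)}e^{s^2}\quad(k\ge12),\qquad
\gamma_0(s)=\Big(\frac8\pi\Big)^{s/2}\frac{\Gamma(\frac14+\frac s2)}{\Gamma(\frac14)}e^{s^2},
$$
and $V_k(x)=\frac1{2\pi i}\int_{(1)}\gamma_k(s)x^{-s}\frac{ds}s$. For $k\geq 12$ and $\sigma\ge-1$ we have $\gamma_k(\sigma+it)\ll_\sigma k^\sigma e^{-t^2}$, and hence
$$
x^jV_k^{(j)}(x)\ll_{j,A}(1+x/k)^{-A}. \tag{1.3}
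$$
Fix a smooth $\eta$ supported in $[\frac12,2]$ with $\sum_{j\in\mathbb Z}\eta(x/2^j)=1$ for $x>0$, and put $\eta_s(x)=x^{-s}\eta(x)$. For $g$ of weight $k$, the approximate functional equation reads
$$
L_g=\sum_{N=1,2,4,\dots}S_g(N),\qquad S_g(N)=2\sum_n\frac{\lambda_g(n)\chi_{8d}(n)}{\sqrt n}\,\eta\Big(\frac nN\Big)V_k\Big(\frac nd\Big). \tag{1.4}
$$
Likewise $L_0=2\sum_n\chi_{8d}(n)n^{-1/2}V_0(n/\sqrt d)$. The function $v=(x\frac{d}{dx})^2V_0$ has Mellin transform $s\gamma_0(s)$, and $V_0(x)=\int_1^\infty v(xy)\log y\,\frac{dy}y$. Therefore
$$
L_0=\int_1^\infty\Theta(y)\log y\,\frac{dy}y,\qquad\Theta(y)=2\sum_n\frac{\chi_{8d}(n)}{\sqrt n}\,v\Big(\frac{ny}{\sqrt d}\Big). \tag{1.5}
$$

Any product of these expansions has the form $F(d)=\sum_na(n,d)\chi_{8d}(n)$. With $\rho(n)=\prod_{p\mid n}\frac p{p+1}$, define its diagonal and its error by
$$
\mathcal D(F)=\frac4{\pi^2}\sum_{n\text{ an odd square}}\rho(n)\int a(n,Xx)W(x)\,dx,\qquad\mathcal E(F)=\langle F\rangle-\mathcal D(F).
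$$
We treat two cases together:

* $r=2$ and $(\lambda_1,\lambda_2)=(\lambda_f,\lambda_g)$, with $g\in\mathcal H(K)$ and $g\ne f$;
* $r=3$ and $(\lambda_1,\lambda_2,\lambda_3)=(\lambda_f,1,1)$.

For a smooth function of compact support, $\|\cdot\|$ denotes the supremum of its derivatives up to a sufficiently large absolute order.

**Proposition 1.** *Let $N_1,\dots,N_r\ge1$ and $N=N_1\cdots N_r$. Let $\Phi$ be smooth on $[1,2]\times(0,\infty)^r$ and supported in $[1,2]\times[\frac12,2]^r$. Put*
$$
F(d)=\sum_{n_1,\dots,n_r}\ \prod_{j}\frac{\lambda_j(n_j)\chi_{8d}(n_j)}{\sqrt{n_j}}\ \Phi\Big(\frac dX,\frac{n_1}{N_1},\dots,\frac{n_r}{N_r}\Big).
$$
*If $r=2$ then $\mathcal E(F)\ll\|\Phi\|K^C(N/X^2)^{1/5}$. If $r=3$ then*
$$
\mathcal E(F)\ll\|\Phi\|(\log XN)^C\big((N/X^2)^{1/5}+(N_2N_3/X)^{1/2}\big).
$$

**Proposition 2.** (a) *Fix $B\ge1$, and let $K\le X^\delta$ with $\delta$ small in terms of $B$. If $XK^{-B}\le N\le XK^B$ and $\sum_g|c_g|^2\le1$, then*
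$$
\Big\langle\Big|\sum_{g\in\mathcal H(K)}c_gS_g(N)\Big|^2\Big\rangle\ll_B K(\log K)^{14},\qquad\langle S_f(N)^2\rangle\ll_B(\log K)^2.
$$
(b) *For $y_2,y_3\ge1$ we have $\langle\Theta(y_2)^2\Theta(y_3)^2\rangle\ll(\log X)^3(\log\log X)^{10}$.*

*Proof of Theorem 1.* By (1.4) and Lemma 3,
$$
\langle L_fL_g\rangle-c(f,g)=\sum_{M,N}\mathcal E(S_f(M)S_g(N))+O(K^CX^{-1/10}).
$$
By (1.3) and Proposition 1, the summand is
$$
\ll K^C\,\frac{(M/X)^{1/5}}{1+M/X}\cdot\frac{(N/X)^{1/5}}{1+N/X}.
$$
So for a large absolute $B$, the pairs with $M$ or $N$ outside $[XK^{-B},XK^B]$ contribute $O(1/K)$.

There remain $O((\log K)^2)$ pairs. If $\delta$ is small, Lemma 3 shows that their diagonals also contribute $O(1/K)$. For each of these pairs, duality, Cauchy's inequality and Proposition 2(a) give
$$
\Big(\sum_g|\langle S_f(M)S_g(N)\rangle|^2\Big)^{1/2}=\sup_{\sum|c_g|^2\le1}\Big|\Big\langle S_f(M)\sum_gc_gS_g(N)\Big\rangle\Big|\ll\sqrt K(\log K)^8.
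$$
Minkowski's inequality over $(M,N)$ finishes the proof. ∎

*Proof of Theorem 2.* Lemma 3 evaluates $\mathcal D(L_fL_0^2)$. By (1.5),
$$
\mathcal E(L_fL_0^2)=\int_1^\infty\!\!\int_1^\infty\mathcal E\big(L_f\Theta(y_2)\Theta(y_3)\big)\log y_2\log y_3\,\frac{dy_2\,dy_3}{y_2y_3}.
$$
Split the three sums dyadically using $\eta$. The resulting weights satisfy
$$
\|\Phi\|\ll(1+N_1/X)^{-1}(1+N_2y_2/\sqrt X)^{-1}(1+N_3y_3/\sqrt X)^{-1},
$$
so Proposition 1 gives $\mathcal E(L_f\Theta(y_2)\Theta(y_3))\ll(\log X)^C(y_2y_3)^{-1/5}$. For large $B$, the region $\max(y_2,y_3)>(\log X)^B$ therefore contributes $O(1)$.

In the remaining region, Cauchy's inequality, (1.1) and Proposition 2(b) give
$$
\langle L_f\Theta(y_2)\Theta(y_3)\rangle\ll(\log X)^2(\log\log X)^5,
$$
and the diagonal is smaller by Lemma 3. The integration over this region costs $O((\log\log X)^4)$. ∎

These results do not settle (1.2) for an individual pair of cusp forms. Theorem 1 makes the limiting error small for most $g$, but it does not show that this error vanishes for any particular $g$.

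## 2. Lemmas

We write $x\sim Z$ for $Z\le x<2Z$, $\tau$ for the divisor function, and $\tilde\psi$ for the Mellin transform of $\psi$. The letter $D$ runs over fundamental discriminants, including $1$. We use Deligne's bound throughout.

Our first lemma is Theorem 1.1 of [14]. On dyadic ranges it removes the factor $(MN)^\epsilon$ from Heath-Brown's inequality [4].

**Lemma 1.** *For $M,N\ge1$ and complex numbers $a_n$,*
$$
\sideset{}{^*}\sum_{m\sim M}\Big|\sideset{}{^*}\sum_{n\sim N}a_n\Big(\frac nm\Big)\Big|^2\ll(M+N)\sideset{}{^*}\sum_{n\sim N}|a_n|^2,
$$
*with an absolute implied constant.*

Let $e$ be squarefree. Fixing the sign of $D$ and the power of $2$ in $D$, and using the dual form of Lemma 1, we get
$$
\sum_{|D|\sim Z,\ e\mid D}\Big|\sideset{}{^*}\sum_{m\sim M}a_m\chi_D(m)\Big|^2\ll\Big(\frac Ze+M\Big)\sum_{m\sim M}|a_m|^2. \tag{2.1}
$$

The next lemma consists of Lemmas 2.3 and 2.6 of [10].

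**Lemma 2.** *Let $n$ be odd and positive, let $\psi\in C_c^\infty(0,\infty)$, and put $\check\psi(\xi)=\int(\cos2\pi\xi x+\sin2\pi\xi x)\psi(x)\,dx$. Then*
$$
\sum_{m\text{ odd}}\Big(\frac{2m}n\Big)\psi\Big(\frac mZ\Big)=\frac Z{2n}\sum_{\nu\in\mathbb Z}(-1)^\nu G_\nu(n)\,\check\psi\Big(\frac{\nu Z}{2n}\Big).
$$
*Here $G_\nu$ is multiplicative, and $G_0(n)$ is $\varphi(n)$ for square $n$ and $0$ otherwise. If $p^\alpha\|\nu$ and $\beta\ge1$, then*
$$
G_\nu(p^\beta)=\begin{cases}\varphi(p^\beta)&\beta\le\alpha\text{ even},\\-p^\alpha&\beta=\alpha+1\text{ even},\\ \big(\frac{\nu p^{-\alpha}}p\big)p^{\alpha+1/2}&\beta=\alpha+1\text{ odd},\\0&\text{otherwise}.\end{cases}
$$

For $\mathbf s=(s_1,\dots,s_r)$ write
$$
P_p(z)=\prod_j\sum_{b\ge0}\lambda_j(p^b)p^{-bs_j}z^b=\sum_{\beta\ge0}c_\beta z^\beta,\qquad P_p^+=\tfrac12\big(P_p(1)+P_p(-1)\big).
$$
Thus $c_\beta$ is homogeneous of degree $\beta$ in the $p^{-s_j}$, and $1/P_p$ is a polynomial with bounded coefficients. For $r=2$ and $r=3$ respectively, put
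$$
R(\mathbf s)=L(2s_1,\mathrm{sym}^2f)\,L(2s_2,\mathrm{sym}^2g)\,L(s_1+s_2,f\times g),
$$
$$
R(\mathbf s)=L(2s_1,\mathrm{sym}^2f)\,L(s_1+s_2,f)\,L(s_1+s_3,f)\,\zeta(2s_2)\zeta(2s_3)\zeta(s_2+s_3).
$$
In both cases the Euler factor $R_p$ is $1+c_2$ plus terms of degree at least $4$. The coefficients of degree $\beta$ in $P_p$ and $R_p$ are $\ll(\beta+1)^C$.

For $r=2$, the function $R$ is entire because $g\neq f$, and it is polynomially bounded in $K$ and $|\mathbf s|$ in vertical strips. All the factors of $R$ have classical zero-free regions with no exceptional zero; see [6, Chapter 5], [3] and [8]. Hence, for $\frac12\le\operatorname{Re}s_j\le2$,
$$
1/R(\mathbf s)\ll\big(\log(K+|\mathbf s|)\big)^C. \tag{2.2}
$$
Each derivative of $1/R$ satisfies a similar bound. When $r=3$, we regard $K$ as fixed.

**Lemma 3.** *The sum of $\rho(n)\prod_j\lambda_j(n_j)n_j^{-s_j}$ over all tuples for which $n=n_1\cdots n_r$ is an odd square equals $R(\mathbf s)A(\mathbf s)$, where*
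$$
A(\mathbf s)=R_2^{-1}\prod_{p>2}R_p^{-1}\,\frac{1+pP_p^+}{p+1}
$$
*is holomorphic and bounded for $\operatorname{Re}s_j\ge\frac3{10}$. Its value at $(\frac12,\dots,\frac12)$, denoted $A_{f,g}$ for $r=2$ and $A_f$ for $r=3$, is $\asymp1$. Moreover*
$$
\mathcal D(L_fL_g)=c(f,g)+O(K^CX^{-1/10}),\qquad\mathcal D(S_f(M)S_g(N))\ll K^C(MN)^{-1/5},
$$
$$
\mathcal D(L_fL_0^2)=c(f)(\log X)^3+O((\log X)^2),\qquad\mathcal D(L_f\Theta(y_2)\Theta(y_3))\ll(\log\log X)^2,
$$
*the last bound being uniform for $y_2,y_3\ge1$.*

*Proof.* The factorization follows from multiplicativity. The factors of $A$ are $1+O(p^{-6/5})$ in the stated region, and at the central point they are positive and bounded away from zero.

By Mellin inversion,
$$
\mathcal D(L_fL_g)=\frac{16}{\pi^2}\frac1{(2\pi i)^2}\iint(RA)(\tfrac12+s_1,\tfrac12+s_2)\,\gamma_\kappa(s_1)\gamma_k(s_2)\,X^{s_1+s_2}\,\widetilde W(1+s_1+s_2)\frac{ds_1\,ds_2}{s_1s_2},
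$$
where $\kappa$ is the weight of $f$ and $\operatorname{Re}s_j=\frac1{20}$. Move $s_1$ to real part $-\frac15$, and then do the same with $s_2$ in the residue. This gives the first formula. For $S_f(M)S_g(N)$ the Mellin transform of the weight is entire, and moving both lines to $-\frac15$ gives the second.

In the corresponding triple integral for $\mathcal D(L_fL_0^2)$, move $s_1$ to $-\frac15$. Up to an error $O(1)$ we are left with the residue $I(\frac12\log X)$, where
$$
I(\ell)=\frac1{(2\pi i)^2}\iint\frac{H(s_2,s_3)\,e^{\ell(s_2+s_3)}}{s_2^2s_3^2(s_2+s_3)}\,ds_2\,ds_3.
$$
Here $H$ is holomorphic for $\operatorname{Re}s_j\ge-\frac15$, decays rapidly on vertical lines, and has $H(0,0)=24c(f)$. Differentiating in $\ell$ removes the factor $s_2+s_3$. Moving both lines to the left then gives $I'(\ell)=H(0,0)\ell^2+O(1+\ell)$ for $\ell\ge0$, and the third formula follows.

For the last bound take $\operatorname{Re}s_j=1/\log X$. The factors $s_j\gamma_0(s_j)$ cancel the poles of $\zeta(1+2s_j)$ for $j=2,3$. So the integrand is bounded by a rapidly decaying function times $|s_1|^{-1}|s_2+s_3|^{-1}$. ∎

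For $N>0$ and smooth $\psi$ supported in $[\frac12,2]$, put
$$
T_g(D;N,\psi)=\sum_n\frac{\lambda_g(n)\chi_D(n)}{\sqrt n}\,\psi\Big(\frac nN\Big).
$$

**Lemma 4.** *If $\sum_g|c_g|^2\le1$, $Z\ge1$ and $N\ge\frac12$, then*
$$
\Big(\sum_{|D|\sim Z}\Big|\sum_{g\in\mathcal H(K)}c_gT_g(D;N,\psi)\Big|^2\Big)^{1/2}\ll\|\psi\|(Z+N)^{1/2}\big((\log K)^6+K^CN^{-1/8}\big).
$$

*Proof.* We may assume $\|\psi\|=1$. We first use Rankin–Selberg theory, as in Duke and Kowalski [1], to get
$$
\sum_{m\sim M}\frac1m\Big|\sum_gc_g\lambda_g(m)\Big|^2\ll(\log K)^3+K^CM^{-1/4}. \tag{2.3}
$$
Indeed, insert a smooth majorant, expand the square, and move the line of integration for $L(s,g\times g')/\zeta(2s)$ to $\operatorname{Re}s=\frac34$. There is a pole only when $g=g'$, and $L(1+it,\mathrm{sym}^2g)\ll(\log(K+|t|))^3$.

Let $T_g^\circ(D;N,\psi)$ be defined like $T_g$, but with the coefficients of
$$
L^\circ(s)=L(2s,\mathrm{sym}^2g)\sideset{}{^*}\sum_{(m,30)=1}\lambda_g(m)\chi_D(m)m^{-s}
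$$
in place of those of $L(s,g\otimes\chi_D)$. The terms with $m\sim M$ vanish unless $M\le2N$, and they equal
$$
\frac1{2\pi i}\int\tilde\psi(s)N^sL(1+2s,\mathrm{sym}^2g)\sideset{}{^*}\sum_{m\sim M,\ (m,30)=1}\frac{\lambda_g(m)\chi_D(m)}{m^{1/2+s}}\,ds.
$$
Take the line $\operatorname{Re}s=0$ or $\operatorname{Re}s=-\frac14$, absorb the $L$-value into $c_g$, and apply (2.1) and (2.3). For squarefree $e$ this gives
$$
\begin{aligned}
\Big(\sum_{|D|\sim Z,\ e\mid D}&\Big|\sum_gc_gT_g^\circ(D;N,\psi)\Big|^2\Big)^{1/2}\\
&\ll\Big(\frac Ze+N\Big)^{1/2}\sum_{\substack{M\le2N\\ \text{dyadic}}}\min\Big((\log K)^3,K^C\Big(\frac MN\Big)^{1/4}\Big)\big((\log K)^{3/2}+K^CM^{-1/8}\big)\\
&\ll\Big(\frac Ze+N\Big)^{1/2}\big((\log K)^6+K^CN^{-1/8}\big).
\end{aligned}\tag{2.4}
$$

Now write $L(s,g\otimes\chi_D)=L^\circ(s)\prod_pU_p$. With $x=p^{-s}$, $\lambda=\lambda_g(p)$ and $\varepsilon=\chi_D(p)$, we have for $p\ge7$
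$$
U_p=\frac{1-(\lambda^2-1)x^2+(\lambda^2-1)x^4-x^6}{(1-\varepsilon\lambda x+\varepsilon^2x^2)(1+\varepsilon\lambda x)}=1+\sum_{b\ge1}u_g(p^b,\varepsilon)x^b.
$$
For $p\le5$ the factor $1+\varepsilon\lambda x$ is omitted, and $u_g(p^b,\varepsilon)\ll b$. For $p\ge7$ we have $u_g(p^b,\varepsilon)\ll2^b$. In that case the coefficient vanishes for $b=1$, and also for $b=2$ unless $\varepsilon=0$.

Expand the product as a sum over integers $q$ and patterns $\boldsymbol\varepsilon=(\varepsilon_p)_{p\mid q}$ with entries in $\{0,\pm1\}$. This gives
$$
T_g(D;N,\psi)=\sum_{q,\boldsymbol\varepsilon}\mathbf 1\big[\chi_D(p)=\varepsilon_p\text{ for all }p\mid q\big]\,\frac{u_g(q,\boldsymbol\varepsilon)}{\sqrt q}\,T_g^\circ(D;N/q,\psi).
$$
Let $e$ be the product of the primes $p\mid q$ with $\varepsilon_p=0$. The indicator forces $e\mid D$, and $Z/e+N/q\le(Z+N)/e$. Apply (2.4) to each term. The Lemma follows provided that
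$$
\sum_{q,\boldsymbol\varepsilon}\max_g|u_g(q,\boldsymbol\varepsilon)|\,q^{-3/8}e^{-1/2}\ll1.
$$
Since $7^{3/8}>2$, this sum is majorized by an Euler product with factors $1+O(p^{-9/8})$. ∎

For fixed $g$, the first bound in the next lemma is due to Li [7]. We need its dependence on the weight.

**Lemma 5.** *For $g\in\mathcal H(K)$, $Z\ge1$ and every $N>0$,*
$$
\sum_{|D|\le Z}|T_g(D;N,\psi)|^2\ll\|\psi\|^2K^CZ. \tag{2.5}
$$
*Let $L_j(s,D)=\sum_n\lambda_j(n)\chi_D(n)n^{-s}$. For any $N_1,\dots,N_r>0$ and any Schwartz function $h$ on $\mathbb R^r$,*
$$
\sum_{|D|\le Z}\Big|\int h(\mathbf t)\prod_jL_j(\tfrac12+it_j,D)N_j^{it_j}\,d\mathbf t\Big|\ll\|h\|\,Z\cdot\begin{cases}K^C&r=2,\\(\log2Z)^C&r=3,\end{cases} \tag{2.6}
$$
*where $\|h\|$ is a Schwartz seminorm of absolute order.*

*Proof.* For (2.5) it suffices to treat $|D|\sim Z$. If $N\le Z$, use Lemma 4. If $N>Z$, the functional equation gives
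$$
T_g(D;N,\psi)=\pm\sum_{N'=1,2,4,\dots}\frac1{2\pi i}\int\tilde\psi(-s)\frac{\Gamma(\frac k2+s)}{\Gamma(\frac k2-s)}\Big(\frac{D^2}{4\pi^2NN'}\Big)^sT_g(D;N',\eta_s)\,ds.
$$
Take $\operatorname{Re}s=1$ if $NN'>Z^2$ and $\operatorname{Re}s=-1$ otherwise. The gamma quotient is $\ll(k+|s|)^2$. By Lemma 4, the $\ell^2$ norm over $|D|\sim Z$ is
$$
\ll\|\psi\|K^C\sum_{N'}(Z+N')^{1/2}\min\Big(\frac{NN'}{Z^2},\frac{Z^2}{NN'}\Big)\ll\|\psi\|K^CZ^{1/2},
$$
because $Z^2/N<Z$.

For (2.6) with $r=2$, let $\psi(x_1,x_2)=\int h(\mathbf t)x_1^{-it_1}x_2^{-it_2}d\mathbf t$. Cut $\psi$ into the pieces $\psi(x_1,x_2)\eta(x_1/2^{j_1})\eta(x_2/2^{j_2})$, with $j_1,j_2\in\mathbb Z$. After rescaling, the derivatives of $\psi$ near such a piece are $\ll\|h\|(1+j_1^2)^{-1}(1+j_2^2)^{-1}$. The two $L$-functions are entire, so the integral belonging to each piece is a smooth dyadic sum over $n_1$ and $n_2$. Separate these variables by Mellin inversion, and apply Cauchy's inequality and (2.5).

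For $r=3$ take absolute values inside the integral. By Hölder's inequality it is enough to know that
$$
\sum_{|D|\le Z}\big(|L(\tfrac12+it,f\otimes\chi_D)|^2+|L(\tfrac12+it,\chi_D)|^4\big)\ll(1+|t|)^CZ(\log2Z)^C.
$$
This follows from the approximate functional equation and (2.1), on writing $n=ml^2$ with $m$ squarefree and using Minkowski's inequality over $l$ and over dyadic ranges of $m$. See also [7] and [9]. ∎

## 3. Proof of Proposition 1

We follow the Poisson summation analysis of [12] and [7], taking care to lose no function of $X$ when $r=2$. Assume $\|\Phi\|=1$. Let $\mathcal L$ stand for $K^C$ if $r=2$, and for $(\log XN)^C$ if $r=3$. Put
$$
\Phi_0(x_0,\mathbf x)=W(x_0)\Phi(x_0,\mathbf x),\qquad n=n_1\cdots n_r,\qquad Y=(X^2/N)^{1/4}.
$$
Insert $\mu^2(d)=\sum_{a^2\mid d}\mu(a)$ into $\langle F\rangle$, and split the sum according as $a\le Y$ or $a>Y$.

Consider first $a>Y$. Write $d=b^2d_0$ with $d_0$ squarefree, so that $b>Y$ and there are at most $\tau(b)$ choices of $a$. The generating series of the sum over $n_1,\dots,n_r$ is
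$$
\prod_jL_j(s_j,8d_0)\prod_{p\mid b}P_p(\chi_{8d_0}(p))^{-1}.
$$
The coefficients of the second product have a majorant independent of $d_0$, whose Dirichlet series at $s_j=\frac12$ is $\ll\tau(b)^C$. Apply Mellin inversion to $\Phi_0$ in all its variables, move to $\operatorname{Re}s_j=\frac12$, and expand this product. Each term only changes the $N_j$, and (2.6) is uniform in them. So these $a$ contribute
$$
\ll\frac{\mathcal L}X\sum_{b>Y}\tau(b)^C\frac X{b^2}\ll\mathcal LY^{-4/5}. \tag{3.1}
$$

By Lemma 2, the terms $a\le Y$ equal
$$
\sum_{\substack{a\le Y\\a\text{ odd}}}\frac{\mu(a)}{2a^2}\sum_{\nu\in\mathbb Z}(-1)^\nu\sum_{(n,2a)=1}\frac{\prod_j\lambda_j(n_j)}{\sqrt n}\,\frac{G_\nu(n)}n\,\check\Phi_0\Big(\frac{\nu X}{2a^2n},\frac{n_1}{N_1},\dots,\frac{n_r}{N_r}\Big), \tag{3.2}
$$
where the transform is taken in the first variable.

Take $\nu=0$. If $a$ ran over all odd integers these terms would give exactly $\mathcal D(F)$, since
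$$
\frac{\varphi(n)}{2n}\sum_{(a,2n)=1}\frac{\mu(a)}{a^2}=\frac4{\pi^2}\rho(n).
$$
For fixed $a$, the inner sum is $\ll\tau(a)^C\mathcal L$. When $r=3$ this is the trivial bound. When $r=2$ the generating series is $R(\mathbf s)$ times an Euler product that is $\ll\tau(a)^C$ for $\operatorname{Re}s_j\ge\frac12$, and we integrate on the lines $\operatorname{Re}s_j=\frac12$. Thus the terms $\nu=0$ give $\mathcal D(F)+O(\mathcal LY^{-4/5})$.

For $\nu\ne0$ write $4\nu=Dl^2$ with $l\ge1$, and define $U$ by
$$
\mathcal Z(\mathbf s):=\sum_{(n,2a)=1}\frac{G_\nu(n)}{\sqrt n}\prod_j\frac{\lambda_j(n_j)}{n_j^{s_j}}=\frac{U(\mathbf s)}{R(\mathbf s)}\prod_jL_j(s_j,D).
$$
Its Euler factors are $U_p=\mathcal Z_pR_p/P_p(\chi_D(p))$. By Lemma 2 there are four possibilities.

* If $p\nmid2a\nu$, then $\mathcal Z_p=1+\chi_D(p)c_1$, and $U_p-1$ has only terms of degree at least $3$.
* If $p\mid D$ and $p\nmid2al$, then $\mathcal Z_p=1-c_2$, and $U_p-1$ has only terms of degree at least $4$.
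* If $p\mid2a$, then $\mathcal Z_p=1$.
* If $p^m\|l$ with $m\ge1$ and $p\nmid2a$, then $\mathcal Z_p$ is a combination of the $c_\beta$ with $\beta\le2m+2$, with coefficients at most $p^{\beta/2}$ in size.

It follows that $U(\mathbf s)=\sum_{\mathb m}u(\mathbf m)\prod_jm_j^{-s_j}$, where $|u|\le u^*$ for a majorant $u^*$ that is independent of $D$ and satisfies
$$
\sum_{\mathbf m}\frac{u^*(\mathbf m)}{\sqrt{m_1\cdots m_r}}\ll\tau(al)^C. \tag{3.3}
$$

Put $T=2a^2N/X$. Fix the sign of $\nu$ and a dyadic range $|\nu|\sim Z$. Let $\omega\in C_c^\infty(0,\infty)$ equal $1$ on $[1,2]$, and set
$$
\Psi(y,\mathbf x)=\frac{\omega(y)}{\sqrt{x_1\cdots x_r}}\,\check\Phi_0\Big(\frac{\pm Zy}{Tx_1\cdots x_r},\mathbf x\Big).
$$
Since $\check\Phi_0$ is a Schwartz function of its first variable, $\|\Psi\|\ll(1+Z/T)^{-3}$. By Mellin inversion, the innermost sum in (3.2) is
$$
\frac1{\sqrt N}\,\frac1{(2\pi i)^{r+1}}\int\widetilde\Psi(s_0,s_1-\tfrac12,\dots,s_r-\tfrac12)\Big(\frac Z{|\nu|}\Big)^{s_0}\mathcal Z(\mathbf s)\prod_jN_j^{s_j-1/2}\,ds_0\,d\mathbf s, \tag{3.4}
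$$
where $\operatorname{Re}s_0=0$ and the other variables have real part $2$.

Suppose that $r=2$ or $D\ne1$. Then we may move to $\operatorname{Re}s_j=\frac12$ for $1\le j\le r$. Expand $U$ and use (3.3). For each $s_0$, $l$ and $\mathbf m$, apply (2.6) with $N_j/m_j$ in place of $N_j$ and with
$$
h(\mathbf t)=\frac{\widetilde\Psi(s_0,it_1,\dots,it_r)}{R(\frac12+it_1,\dots,\frac12+it_r)}.
$$
This function does not depend on $D$, and (2.2) controls its derivatives. Since $|D|\le8Z/l^2$, the sum of the absolute values of (3.4) over these $\nu$ is
$$
\ll\frac{\mathcal L}{\sqrt N}\sum_{Z\text{ dyadic}}\Big(1+\frac ZT\Big)^{-2}\sum_l\tau(al)^C\frac Z{l^2}\ll\frac{\mathcal L\,\tau(a)^CT}{\sqrt N}.
$$
As $\sqrt N/X=Y^{-2}$, the contribution to (3.2) is
$$
\ll\mathcal L\frac{\sqrt N}X\sum_{a\le Y}\tau(a)^C\ll\mathcal LY^{-4/5}. \tag{3.5}
$$

There remains the case $r=3$ and $D=1$, in which $\nu$ is a square. In (3.4) take $\operatorname{Re}s_1=\frac12$ and $\operatorname{Re}s_2=\operatorname{Re}s_3=1+1/\log XN$, so that no pole is crossed. Taking absolute values and using $l\ll\sqrt Z$, we bound the contribution to (3.2) by
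$$
\mathcal L\sum_{a\le Y}\frac{\tau(a)^C}{a^2}\cdot\frac{\sqrt{N_2N_3}}{\sqrt N}\sqrt T\ll\mathcal L\Big(\frac{N_2N_3}X\Big)^{1/2}. \tag{3.6}
$$
Since $Y^{-4/5}=(N/X^2)^{1/5}$, the Proposition follows from (3.1), (3.5), (3.6) and the evaluation of the terms $\nu=0$. ∎

## 4. Proof of Proposition 2

(a) For $\sigma>0$ and $g$ of weight $k$,
$$
S_g(N)=\frac1{\pi i}\int_{(\sigma)}\gamma_k(s)\Big(\frac dN\Big)^sT_g(8d;N,\eta_s)\frac{ds}s.
$$
Take $\sigma=1/\log K$ if $N\le KX$, and $\sigma=1$ otherwise. Apply Minkowski's inequality, and then Lemma 4 with the coefficients $c_g\gamma_k(s)$. For small $\delta$ the term $K^CN^{-1/8}$ in that lemma is $O(1)$. Hence
$$
\Big\langle\Big|\sum_gc_gS_g(N)\Big|^2\Big\rangle^{1/2}\ll\Big(\frac{KX}N\Big)^\sigma\Big(1+\frac NX\Big)^{1/2}(\log K)^7\ll_B\sqrt K(\log K)^7.
$$
For $S_f(N)$ take $\sigma=1/\log K$ throughout, and use (2.5) for the fixed form $f$.

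(b) By Mellin inversion, $\Theta(y_2)\Theta(y_3)$ equals
$$
\frac4{(2\pi i)^2}\int_{(1)}\int_{(1)}\ \prod_{j=2,3}s_j\gamma_0(s_j)\Big(\frac{\sqrt d}{y_j}\Big)^{s_j}L(\tfrac12+s_j,\chi_{8d})\,ds_2\,ds_3.
$$
Put $x_p=p^{-1/2-s_2}$ and $z_p=p^{-1/2-s_3}$. Comparing Euler factors shows that the product of the two $L$-functions is $Q_d\sum^*_mb(m)\chi_{8d}(m)$, where
$$
Q_d=\prod_{p\nmid2d}\frac{1+x_pz_p}{(1-x_p^2)(1-z_p^2)},\qquad b(m)=\prod_{p\mid m}\frac{x_p+z_p}{1+x_pz_p}.
$$
The coefficients $b(m)$ do not depend on $d$.

For the terms $m>X$ we keep the lines where they are. There $Q_d\ll1$ and $b(m)\ll\tau(m)m^{-3/2}$. By (2.1), the root mean square of these terms is
$$
\ll X\sum_{M=X,2X,4X,\dots}\Big(\frac MX\cdot\frac{(\log M)^3}{M^2}\Big)^{1/2}\ll(\log X)^{3/2}.
$$

For the terms $m\le X$ we move to $s_j=\sigma+it_j$ with $\sigma=1/\log X$. On these lines
$$
Q_d\ll(\log\log X)^3\,|\zeta(1+2s_2)\zeta(1+2s_3)\zeta(1+s_2+s_3)|.
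$$
Since $|x_p+z_p|^2=p^{-1-2\sigma}\big(2+2\cos((t_2-t_3)\log p)\big)$, we also have
$$
\sideset{}{^*}\sum_m|b(m)|^2\ll(\log X)^2\,|\zeta(1+2\sigma+i(t_2-t_3))|^2.
$$
Split $m\le X$ into $O(\log X)$ dyadic ranges. Cauchy's inequality and (2.1) give
$$
\Big\langle\Big|\sideset{}{^*}\sum_{m\le X}b(m)\chi_{8d}(m)\Big|^2\Big\rangle^{1/2}\ll(\log X)^{3/2}\,|\zeta(1+2\sigma+i(t_2-t_3))|.
$$
The functions $s_j\gamma_0(s_j)\zeta(1+2s_j)$ are bounded near $s_j=0$ and decay rapidly; this is the gain from (1.5). So the root mean square of the terms $m\le X$ is
$$
\ll(\log X)^{3/2}(\log\log X)^3\iint\frac{e^{-|t_2|-|t_3|}\,dt_2\,dt_3}{(\sigma+|t_2+t_3|)(\sigma+|t_2-t_3|)}\ll(\log X)^{3/2}(\log\log X)^5.
$$
Adding the two ranges of $m$ and squaring proves (b). ∎
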